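\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\C{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
\newcommand\bO{\mathbb{O}}
\newcommand\bL{\mathbb{L}}
\newcommand\sP{\mathcal{P}}
\newcommand\sQ{\mathcal{Q}}
\newcommand\sK{\mathcal{K}}
\newcommand\sL{\mathcal{L}}
\newcommand\sR{\mathcal{R}}
\newcommand\sT{\mathcal{T}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fu{\mathfrak{u}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[A generic nonvanishing theorem on homogeneous varieties]{A generic nonvanishing theorem on homogeneous varieties and strict positivity for triple intersections of Schubert cells}
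\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"urmann, Simpson and Wang proved that a generic intersection of smooth affine subvarieties of a complete homogeneous variety has non-negative signed Euler characteristic, also with coefficients in a perverse sheaf. We prove that the inequality is strict for a non-empty intersection, as soon as one of the two supports is closed in the complement of an ample divisor and is not covered by affine lines. For $n\geq 3$ affine subvarieties of a full flag variety no such hypothesis is needed, and we obtain the optimal lower bound $(n-2)^d$, where $d$ is the dimension of the intersection. This determines exactly which structure constants of the Segre-Schwartz-MacPherson classes of Schubert cells in $G/B$ are nonzero. We also find the exact number of factors that forces strict positivity on Grassmannians and Lagrangian Grassmannians.
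\end{abstract}

\maketitle

\section{Introduction}
Consider a flag variety $F=G/P$, where $G$ is a simply connected complex semisimple group and $T\subset B\subset P$ are a maximal torus, a Borel subgroup and a parabolic subgroup. The Schubert cells $X_w^\circ=BwP/P$ and their closures $X_w$ are indexed by the set $W^P$ of shortest coset representatives in the Weyl group, and $\dim X_w=\ell(w)$. We define $w'\in W^P$ by $w'W_P=w_0wW_P$, with $w_0$ the longest element.

For a constructible function $\varphi$ on a smooth projective variety $X$, write $c_{SM}(\varphi)$ for its Chern-Schwartz-MacPherson class and $s_{SM}(\varphi)=c_{SM}(\varphi)/c(TX)$ for its Segre-Schwartz-MacPherson (SSM) class. The SSM classes of Schubert cells multiply by the rule
\[
s_{SM}(X_u^\circ)\cdot s_{SM}(X_v^\circ)=\sum_w a_{u,v}^w\, s_{SM}(X_w^\circ),\qquad a_{u,v}^w=\chi(X_u^\circ\cap gX_v^\circ\cap hX_{w'}^\circ),
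\]
with $g,h\in G$ generic. Mihalcea, Knutson and Zinn-Justin \cite{KZJ}, and Kumar \cite{Kumar} conjectured that $(-1)^da_{u,v}^w\geq0$, where $d$ is the dimension of the intersection. The case of flags with at most three steps in type $A$ was settled in \cite{KZJ}. Sch\"urmann, Simpson and Wang derived the general case from the following theorem.

\begin{theorem}[{\cite[Theorem 4]{SSW}}]\label{thm_SSW}
Let $X$ be a complete homogeneous variety and $\sP$ a perverse sheaf on a locally closed affine subvariety $A$. Let $C$ be a generic translate of a smooth, pure dimensional, locally closed affine subvariety, and let $j:A\cap C\to A$ be the inclusion. Then $H^i(A,j_!(\sP|_{A\cap C}))=0$ for $i\neq-\codim C$.
\end{theorem}

Rai and Shuddhodan \cite{RS} extended this to arbitrary characteristic. These results leave open whether the one remaining group is zero, and how large it must be. We address both questions here.

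For constructible functions $\varphi_1,\dots,\varphi_n$ on $X$ and generic translations $g_i$, put
\[
E(\varphi_1,\dots,\varphi_n):=(-1)^{(n-1)\dim X}\chi\big(X,\,g_1\varphi_1\cdots g_n\varphi_n\big).
\]
A perverse sheaf on a locally closed subvariety enters $E$ through its stalkwise Euler characteristic, extended by zero. Thus the remaining group in Theorem \ref{thm_SSW} has dimension $E(\sP,\C_C[\dim C])$. For the constant perverse sheaves on smooth subvarieties, $E$ equals $(-1)^{\dim Y}\chi(Y)$, where $Y$ is the intersection of generic translates.

In the statements below, $\sP_i$ is a perverse sheaf on a locally closed affine subvariety $A_i\subset X$, $Z_i\subset A_i$ is an irreducible component of its support, and $r_i\geq1$ is its generic rank along $Z_i$. We say that $Z_1,\dots,Z_n$ \emph{meet generically} if their generic translates have a common point, or equivalently if $[\overline{Z}_1]\cdots[\overline{Z}_n]\neq0$ in $H^*(X)$. An irreducible variety $Z$ is \emph{covered by affine lines} if its general point lies in the image of a non-constant morphism $\C\to Z$.

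\begin{theorem}[Generic nonvanishing theorem]\label{thm_NV}
Let $X$ be a complete homogeneous variety. Assume that $Z_1$ is closed in the complement of an effective ample divisor of $X$ and is not covered by affine lines. If $Z_1$ and $Z_2$ meet generically, then
\[
E(\sP_1,\sP_2)>0 .
\]
\end{theorem}

On a full flag variety, a third factor makes both assumptions on $Z_1$ unnecessary.

\begin{theorem}[Optimal lower bound]\label{thm_bound}
Let $X=G/B$ and $n\geq3$. If $Z_1,\dots,Z_n$ meet generically, in dimension $d$, then
\[
E(\sP_1,\dots,\sP_n)\geq r_1\cdots r_n\,(n-2)^d .
\]
For all values of $n$, $d$ and $r_i$ there are examples with equality.
\end{theorem}

For three Schubert cells this is a strict form of the positivity conjecture.

\begin{cor}\label{cor_strict}
On $G/B$ one has $(-1)^da_{u,v}^w>0$ if $[X_u]\cdot[X_v]\cdot[X_{w'}]\neq0$ in $H^*(G/B)$, and $a_{u,v}^w=0$ otherwise.
\end{cor}

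A partial flag variety may require more factors. Let $n(F)\geq2$ be the least integer such that, for all $n\geq n(F)$, every non-empty generic intersection of $n$ Schubert cells of $F$ has nonzero Euler characteristic. Recall that every complete homogeneous variety has the form $Ab\times F$ with $Ab$ an abelian variety.

\begin{theorem}\label{thm_threshold}
\begin{enumerate}[(a)]
\item Let $X=Ab\times F$ and $n\geq n(F)$. If $Z_1,\dots,Z_n$ meet generically, then $E(\sP_1,\dots,\sP_n)>0$.
\item If $\dim F>0$, then $3\leq n(F)\leq\iota+1$, where $\iota$ is the largest coefficient of the anticanonical weight of $F$ in the basis of fundamental weights.
\item For the Grassmannian of $k$-planes in $\C^{k+m}$, with $1\leq k\leq m$, one has $n(F)=m+2$. For Lagrangian Grassmannians, $n(F)=3$.
\end{enumerate}
\end{theorem}

In particular, Corollary \ref{cor_strict} holds for Lagrangian Grassmannians as well.

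Theorem \ref{thm_bound} is proved by exhibiting logarithmic forms in the remaining group of Theorem \ref{thm_SSW}. Theorems \ref{thm_NV} and \ref{thm_threshold}(c) rest on the next proposition. For an irreducible locally closed subvariety $V$, we write $\epsilon_V=(-1)^{\dim V}Eu_V$ for its signed Euler obstruction, extended by zero.

\begin{prop}[Counting formula]\label{prop_count}
Let $f_1,f_2$ be nonzero sections of an ample line bundle on $F$, and let $V_i$ be irreducible and closed in $\{f_i\neq0\}$. For generic $g\in G$, the function $f_1/gf_2$ has exactly $E(\epsilon_{V_1},\epsilon_{V_2})$ critical points on $V_1^{reg}\cap gV_2^{reg}$.
\end{prop}

\noindent\textbf{Conventions.} Varieties are complex, except in the proof of Lemma \ref{lem_Dem}. Sheaves have complex coefficients and direct images are derived. Kleiman's transversality theorem \cite{Kleiman} is used throughout. All our genericity conditions are constructible, so they can be imposed simultaneously. We write $E_X$ when the ambient variety needs to be specified, and $\delta_w=(-1)^{\ell(w)}1_{X_w^\circ}$. The line bundle $\sL_\lambda$ of a weight $\lambda$ is normalized to be globally generated when $\lambda$ is dominant.

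\section{Motivation of Theorem \ref{thm_NV}}
On an abelian variety, generic vanishing is accompanied by a description of the case of equality. A simple perverse sheaf with Euler characteristic zero comes, up to a twist, from a quotient of smaller dimension \cite{Wei, Schnell}. Its support is therefore covered by translates of an abelian subvariety.

A second model is $X=\bP^m$ with constant sheaves on $A_1=\{f\neq0\}$ and $A_2=\C^m$. By Dimca and Papadima \cite{DP}, $E$ is then the degree of the gradient map of $f$, so it is zero exactly when the Hessian of $f$ vanishes identically. In that case Gordan and Noether \cite{GN} found a line through the general point along which $f$ is constant. Theorem \ref{thm_NV} extends the resulting covering of $A_1$ by affine lines to all complete homogeneous varieties and to perverse coefficients.

\begin{ex}\label{ex_sharp}
(i) A generic intersection of two Schubert cells has Euler characteristic zero whenever its dimension is positive; see \eqref{ortho}. So the assumption on affine lines in Theorem \ref{thm_NV} and the assumption $n\geq3$ in Theorem \ref{thm_bound} are needed.

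(ii) In the full flag variety $(\bP^1)^d$, the intersection of $n$ generic open cells is a product of $d$ copies of $\bP^1$ minus $n$ points. Its Euler characteristic is $(2-n)^d$. Constant sheaves of ranks $r_i$ give equality in Theorem \ref{thm_bound}.

(iii) The Grassmannian of $k$-planes in $\C^{k+m}$ has a Schubert variety which is a linear $\bP^m$. The corresponding cell meets $n-1$ generic open cells in the complement of $n$ hyperplanes in general position. The signed Euler characteristic is $\binom{n-2}{m}$, which is zero for $2\leq n\leq m+1$.
\end{ex}

Critical point formulas like Proposition \ref{prop_count} are known for affine spaces and tori \cite{STV, Huh, MRWW}. In \cite[Questions 15 and 16]{SSW} it is asked whether the signed Euler characteristic of a generic intersection counts something, and whether $E(\epsilon_A,\C_C[\dim C])\geq0$ for every irreducible affine $A$ and smooth affine $C$. Proposition \ref{prop_count} answers the first question for the pairs it covers. Together with Lemmas \ref{lem_exp} and \ref{lem_pos}, it answers the second one positively when $X=F$ and $A$ is closed in the complement of an ample divisor. For general affine $A$ the answer is negative.

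\begin{ex}\label{ex_cusp}
The dual of a smooth plane cubic is a sextic with nine cusps, homeomorphic to the cubic. Removing one smooth point gives an affine curve $A\subset\bP^2$. Let $C$ be the complement of a generic line. Since $Eu_A=2$ at a cusp,
\[
(-1)^{\dim A\cap C}\chi(Eu_{A\cap C})=-(0-1-6+9)=-2 .
\]
\end{ex}

So our method, which passes through Euler obstructions, does need the ample divisor. We have not settled the following two points.

\begin{question}
Does Theorem \ref{thm_NV} hold without the ample divisor? Is $n(F)-2$ always the largest dimension of a linear subspace of $F$ in its minimal embedding?
\end{question}

\section{Proof of Theorem \ref{thm_NV}}
\subsection{Reduction to Schubert cells}
If $\varphi$ and $\psi$ are constructible for transversal Whitney stratifications, then $c_{SM}(\varphi\psi)=c_{SM}(\varphi)s_{SM}(\psi)$ by \cite[Theorem 1.2]{Sch17}. Hence
\begin{equation}\label{eq_E}
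E(\varphi_1,\dots,\varphi_n)=(-1)^{(n-1)\dim X}\int_Xc_{SM}(\varphi_1)\,s_{SM}(\varphi_2)\cdots s_{SM}(\varphi_n).
\end{equation}
In particular $E$ does not depend on the transitive group, and on $X=Ab\times F$ we use $Ab\times G$. The classes $c_{SM}(\delta_w)$ form a basis of $H^*(F)$, and by \cite[Theorem 7.1]{AMSS}
\begin{equation}\label{ortho}
E_F(\delta_u,\delta_{w'})=1\ \text{ if }u=w,\qquad E_F(\delta_u,\delta_{w'})=0\ \text{ otherwise}.
\end{equation}
Let $p:X\to Ab$ be the projection. For $h\in G$ generic, define a function on $Ab$ by
\[
\varphi^w:=(-1)^{\ell(w)}p_*\big(\varphi\cdot1_{Ab\times hX_{w'}^\circ}\big).
\]
When several such functions occur, each is formed with its own generic $h$.

\begin{lemma}\label{lem_exp}
For all constructible functions $\varphi_i$ on $X$,
\[
E_X(\varphi_1,\dots,\varphi_n)=\sum_{w_1,\dots,w_n}E_{Ab}(\varphi_1^{w_1},\dots,\varphi_n^{w_n})\,E_F(\delta_{w_1},\dots,\delta_{w_n}).
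\]
\end{lemma}
\begin{proof}
Write $c_{SM}(\varphi)=\sum_w\gamma_w\times c_{SM}(\delta_w)$ with $\gamma_w\in H^*(Ab)$. The intersection formula, functoriality of $c_{SM}$ and \eqref{ortho} give $c_{SM}(\varphi^w)=\gamma_w$. Now substitute into \eqref{eq_E}.
\end{proof}

From now on $\varphi_i$ is the function of $\sP_i$.

\begin{lemma}\label{lem_pos}
Both factors of every term in Lemma \ref{lem_exp} are non-negative. The first factor is zero only if the function $\prod_it_i\varphi_i^{w_i}$ is identically zero for generic $t_i\in Ab$.
\end{lemma}
\begin{proof}
The second factor is non-negative by \cite[Theorem 7]{SSW}. For the first, restrict $t_1\sP_1\boxtimes\cdots\boxtimes t_n\sP_n$ to the preimage of the diagonal of $Ab^n$ and shift by $-(n-1)\dim Ab$. By transversality we get a perverse sheaf on an affine subvariety of $Ab\times F^n$. Its function $\psi$ satisfies
\[
\psi^{(w_1,\dots,w_n)}=(-1)^{(n-1)\dim Ab}\prod_it_i\varphi_i^{w_i}.
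\]
So it suffices to consider one perverse sheaf $\sP$ on an affine $A\subset Ab\times F$, with function $\varphi$, and to prove that $\chi(Ab,\varphi^w)\geq0$, with equality only if $\varphi^w=0$.

Let $C=Ab\times hX_{w'}^\circ$ and $\sQ=\sP|_{A\cap C}[-\ell(w)]$, which is perverse. The inclusions $j:A\cap C\to A$ and $k:A\cap C\to C$ are affine, so $j_!\sQ$ and $k_*\sQ$ are perverse. By \cite[Proposition 8]{SSW}, the $*$-extension of $j_!\sQ$ to $X$ is isomorphic to the $!$-extension of $k_*\sQ$. Therefore
\[
\sK:=(p|_A)_*j_!\sQ\cong(p|_C)_!k_*\sQ .
\]
Both $p|_A$ and $p|_C$ are affine, so $\sK$ is perverse by Artin's vanishing theorem. Its function is $\varphi^w$.

Let $S^i$ be the set of rank one local systems $\bL$ on $Ab$ with $H^i(Ab,\sK\otimes\bL)\neq0$. Since $A$ is affine, $S^i$ is empty for $i>0$. Schnell \cite{Schnell} proved that $\codim S^i\geq2|i|$, which gives $\chi(Ab,\sK)\geq0$. Moreover, some $S^i$ is non-empty if $\sK\neq0$, because these groups are the fibers of the Fourier-Mukai transform, which is an equivalence (see \emph{loc.\ cit.}).

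Suppose that $\sK\neq0$ and $\chi(Ab,\sK)=0$. Then $\bigcup_i S^i$ has an irreducible component of some codimension $c>0$. Over the local ring at its generic point, the twisted cohomology is computed by a minimal bounded complex of free modules, whose cohomology is nonzero and of finite length. The ring is regular of dimension $c$, so this complex has length at least $c$ by the acyclicity lemma. But its term of degree $i$ is nonzero only if the component lies in $S^i$, which forces $-c/2\leq i\leq0$. This is a contradiction.
\end{proof}

As $E$ is multilinear and non-negative on perverse sheaves on affine subvarieties, we may replace $\sP_i$ by the sum of its composition factors with support $Z_i$. This preserves $r_i$ and does not increase $E$. \emph{We assume from now on that $\sP_i$ has support $Z_i$.}

Write $[\overline Z_i]=\sum_w\zeta_{i,w}\times[X_w]$. The class $\zeta_{i,w}$ is represented by the effective cycle $p_*[\overline Z_i\cap(Ab\times hX_{w'})]$, of dimension $e=\dim Z_i-\ell(w)$. The intersection is generically reduced, and on a dense open subset of it the function $\varphi_i\cdot 1_{Ab\times hX_{w'}^\circ}$ equals $(-1)^{\dim Z_i}r_i$. So if $\Gamma$ is a component of this cycle, with multiplicity $m_\Gamma$, then
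\begin{equation}\label{eq_top}
\varphi_i^w=(-1)^er_im_\Gamma\neq0\quad\text{at the general point of }\Gamma.
\end{equation}

\begin{cor}\label{cor_red}
If $Z_1,\dots,Z_n$ meet generically, then there are cells $X_{w_1}^\circ,\dots,X_{w_n}^\circ$ which meet generically and an integer $r\geq1$ with
\[
E_X(\sP_1,\dots,\sP_n)\geq r\,E_F(\delta_{w_1},\dots,\delta_{w_n}).
\]
If $X=F$, one can take $\ell(w_i)=\dim Z_i$ and $r=r_1\cdots r_n$.
\end{cor}
\begin{proof}
Since $\prod[\overline Z_i]\neq0$, there are $w_i$ with $\prod\zeta_{i,w_i}\neq0$ and $\prod[X_{w_i}]\neq0$. Generic translates of suitable components of the cycles $\zeta_{i,w_i}$ then meet, and they do so at points where \eqref{eq_top} holds. Now apply Lemmas \ref{lem_exp} and \ref{lem_pos}. If $Ab$ is a point, then $e=0$ and $\varphi_i^{w_i}\geq r_i$.
\end{proof}

\subsection{Lagrangians in a coadjoint orbit}
Fix an ample $\sL_\lambda$ and the corresponding embedding $F\subset\bP(M_\lambda)$, where $M_\lambda$ is the simple module of highest weight $\lambda$. Let $L\supset T$ be the Levi subgroup of $P$, and let $\fu\subset\fn$ be the Lie algebras of the unipotent radicals of $P$ and $B$. We identify $\fg$ with $\fg^*$ by the Killing form. Consider the vector bundle
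\[
\sR=\{([v],\xi,c)\in F\times\fg^*\times\C:\ \xi(a)v=c\,av\ \text{ for all }a\in\fg\text{ with }av\in\C v\}
\]
over $F$, and the fibers $\sR_c$ of its last coordinate. Then $\sR_0=T^*F$ and $\sR_1=G\times_P(\lambda+\fu)$. Since $\lambda+\fu=P\cdot\lambda$, the variety $\sR_1$ is the coadjoint orbit $\bO=G\cdot\lambda\cong G/L$. With its Kirillov-Kostant form, $\bO$ is a twisted cotangent bundle of $F$ (see \cite[Section 1.4]{CG}).

A section $f\in M_\lambda^*$ of $\sL_\lambda$ defines a Lagrangian section $\sigma_f$ of $\bO$ over $F_f=\{f\neq0\}$ by $\sigma_f([v])(a)=f(av)/f(v)$. One has $\sigma_{f_1}-\sigma_{f_2}=d\log(f_1/f_2)$. For $V$ closed and irreducible in $F_f$, with conormal variety $T_V^*F_f$, we obtain an irreducible Lagrangian
\[
\Lambda_{V,f}:=T_V^*F_f+\sigma_f\subset\bO .
\]
It projects onto $V$, and it depends on $f$ only through $f|_V$ up to a scalar.

\begin{lemma}\label{lem_closed}
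The variety $\Lambda_{V,f}$ is closed in $\bO$.
\end{lemma}
\begin{proof}
Otherwise there is a holomorphic arc $(x(\tau),\xi(\tau))$ in $\bO$ with $f(x(0))=0$, which for $\tau\neq0$ lies in $\Lambda_{V,f}$ and over $V^{reg}$. Choose a section $f_0$ with $f_0(x(0))\neq0$. The value of the covector $\xi-\sigma_{f_0}$ on $x'(\tau)$ is holomorphic in $\tau$. It also equals $\frac{d}{d\tau}\log(f/f_0)(x(\tau))$, which has a pole at $0$.
\end{proof}

Let $f_w\in M_\lambda^*$ be the coordinate along the weight space of $w\lambda$. Then $X_w^\circ=X_w\cap F_{f_w}$, and we put $\Lambda_w=\Lambda_{X_w^\circ,f_w}$. We claim that
\begin{equation}\label{eq_cell}
\Lambda_w=B\cdot w\lambda=\bO\cap(w\lambda+\fn).
\end{equation}
The second equality holds because a semisimple element of $\operatorname{Lie}B$ is $B$-conjugate to its component in $\operatorname{Lie}T$. So $B\cdot w\lambda$ is closed, and its dimension is $\dim F$. The variety $\Lambda_w$ contains $w\lambda$, and it is $B$-stable because $f_w|_{X_w}$ is a $B$-eigenvector. This proves the claim. These Lagrangians are familiar from the construction of stable envelopes \cite{MO}.

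We also need the following form of the classical linearity of contact loci.

\begin{lemma}\label{lem_linear}
Let $\Lambda$ be a closed irreducible Lagrangian in a twisted cotangent bundle of a smooth variety $M$, and let $S\subset M$ be the closure of its image. Let $z\in\Lambda$ be a general point, lying over $b$. Then $z+\eta\in\Lambda$ for all $\eta\in T_b^*M$ vanishing on $T_bS$.
\end{lemma}
\begin{proof}
Near $z$, the map $\Lambda\to S$ is a submersion of smooth varieties. A Lagrangian tangent space which projects onto $T_bS$ has vertical part $(T_bS)^\perp$. So near $z$ the fiber over $b$ has constant tangent space $(T_bS)^\perp$, and is an open subset of $z+(T_bS)^\perp$. As $\Lambda$ is closed, it contains this whole affine space.
\end{proof}

\subsection{The proofs}
\begin{proof}[Proof of Proposition \ref{prop_count}]
Let $\Lambda_i=\Lambda_{V_i,f_i}$. Since $\bO$ is homogeneous, $\Lambda_1$ and $g\Lambda_2$ meet transversally in finitely many points, all lying over $V_1^{reg}\cap gV_2^{reg}$. Such a point consists of a point $x$ and covectors $\nu_1,\nu_2$ at $x$, conormal to $V_1$ and $gV_2$, with $d\log(f_1/gf_2)=\nu_2-\nu_1$. As $V_1^{reg}$ and $gV_2^{reg}$ are transversal, these points correspond bijectively to the critical points. It remains to show that
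\begin{equation}\label{eq_count}
E(\epsilon_{V_1},\epsilon_{V_2})=\#(\Lambda_1\cap g\Lambda_2).
\end{equation}

Let $\widehat\Lambda_i$ be the closure of $\C^*\cdot\Lambda_i$ in $\sR$. By Lemma \ref{lem_closed}, its fiber over $c\neq0$ is $c\Lambda_i$. In the trivialization given by a section $f_0$, this fiber is $T_{V_i}^*F_{f_i}+c\,d\log(f_i/f_0)$. Ginzburg's theorem \cite[Theorem 3.2]{Gin} says that the limit of these cycles as $c\to0$ is the characteristic cycle $CC(\epsilon_{V_i})\subset T^*F$ of the extension by zero.

For generic $g$, the cycles $CC(\epsilon_{V_1})$ and $CC(g\epsilon_{V_2})$ are conormal to transversal stratifications, so their supports meet only in the zero section. Hence the closed cone $\widehat\Lambda_1\cap g\widehat\Lambda_2$ is proper over the $c$-line. By conservation of number \cite[Chapter 10]{Fulton}, the intersection numbers in $\sR_1$ and $\sR_0$ agree:
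\[
\#(\Lambda_1\cap g\Lambda_2)=\deg\big(CC(\epsilon_{V_1})\cdot CC(g\epsilon_{V_2})\big).
\]
By the microlocal index formula (see \cite{Sch17}), the right-hand side is $(-1)^{\dim F}\chi(F,\epsilon_{V_1}\cdot g\epsilon_{V_2})$. This is \eqref{eq_count}.
\end{proof}

The main step is to show that these Lagrangians do intersect.

\begin{prop}\label{prop_meet}
Let $V\subset F_f$ be closed, irreducible and not covered by affine lines. If $V$ and $X_w^\circ$ meet generically, then $\Lambda_{V,f}\cap g\Lambda_w\neq\emptyset$ for generic $g$.
\end{prop}
\begin{proof}
Put $B_L=B\cap L$, and let $\widetilde\Lambda\subset G/B_L$ be the preimage of $\Lambda_{V,f}\subset G/L$. It is closed and irreducible, of dimension $\dim G/B$. For every $w\in W^P$ we have $B\cap wLw^{-1}=wB_Lw^{-1}$, so there is a map
\[
q_w:G/B_L\to G/B,\qquad gB_L\mapsto gw^{-1}B .
\]
By \eqref{eq_cell}, the map $gB_L\mapsto(gw^{-1}B,g\lambda)$ identifies $G/B_L$ with the closed $G$-orbit $G\times_B\Lambda_w$ in the twisted cotangent bundle $\sT_w=G\times_B(w\lambda+\fn)$ of $G/B$. On a $G$-orbit, the symplectic form of $\sT_w$ is the pullback of the Kirillov-Kostant form under the moment map, which here is $G/B_L\to\bO$. So $\widetilde\Lambda$ is a closed Lagrangian in each $\sT_w$. Its image in $G/B$ is
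\[
q_w(\widetilde\Lambda)=\{gB:\Lambda_{V,f}\cap g\Lambda_w\neq\emptyset\}.
\]
Let $S_w$ be the closure of this set, and let $N_w=\{gB:\overline V\cap gX_w\neq\emptyset\}$. We prove by induction on $\ell(w)$ that $S_w=N_w$ for all $w\in W^P$. The proposition is the case $N_w=G/B$.

For $w=e$, both sets are the preimage of $\overline V$. Otherwise write $w=s_\alpha v$ with $\alpha$ a simple root and $\ell(v)=\ell(w)-1$. Then $v\in W^P$. Let $\pi:G/B\to G/P_\alpha$ be the $\bP^1$-bundle attached to $\alpha$. From $X_w=P_\alpha X_v$ we get $N_w=\pi^{-1}\pi(N_v)$. From $\pi q_w=\pi q_v$ we get $\pi(S_w)=\pi(S_v)$. So by induction $N_w=\pi^{-1}\pi(S_w)$.

Suppose that $S_w\neq N_w$. Then $\pi|_{S_w}$ is generically finite, hence generically an immersion. Take a general point $gB_L\in\widetilde\Lambda$ and put $b=gw^{-1}B$. There is a covector $\eta\in T_b^*(G/B)=gw^{-1}\fn$ which vanishes on $T_bS_w$ but not on the fiber of $\pi$. The second condition says that $wg^{-1}\eta$ has a nonzero component in the root space of $\alpha$. Since $w^{-1}\alpha$ is a negative root, $g^{-1}\eta\notin\fu$.

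By Lemma \ref{lem_linear}, the line $g\lambda+\C\eta$ lies in $\Lambda_{V,f}$. We have just seen that it does not lie in the fiber $g(\lambda+\fu)$ of $\bO\to F$. It therefore projects to a non-constant morphism $\C\to V$ through the general point $gP$ of $V$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_NV}]
\emph{Step 1.} Let $X=F$, and let $Z_1$ be closed in $F_f$. A perverse sheaf on $F_f$ has an effective characteristic cycle. So $\varphi_1=\sum_Vm_V\epsilon_V$ with $V$ closed in $F_f$, $m_V\geq0$ and $m_{Z_1}=r_1$. By \eqref{eq_count} and Proposition \ref{prop_meet},
\begin{equation}\label{eq_flag}
E_F(\varphi_1,\delta_w)>0\quad\text{whenever $Z_1$ and $X_w^\circ$ meet generically}.
\end{equation}

\emph{Step 2.} Let $X=Ab\times F$. Since $[\overline Z_1][\overline Z_2]\neq0$, there are $w\in W^P$ and a component $\Gamma$ of the cycle $\zeta_{2,w}$ such that $Z_1$ and $\Gamma\times X_w^\circ$ meet generically. By \eqref{ortho} and Lemmas \ref{lem_exp} and \ref{lem_pos}, it suffices to show that $\varphi_1^{w'}\cdot t\varphi_2^w\neq0$ for generic $t\in Ab$. If $Ab$ is a point, this follows from \eqref{eq_flag} and \eqref{eq_top}. In general, consider the constructible set
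\[
\Sigma=\{(a,h)\in Ab\times G:\ Z_1\cap(\{a\}\times hX_w^\circ)\neq\emptyset\}.
\]
It is irreducible, being the image of a bundle over $Z_1$ with fiber $BwP$. It dominates $G$, and we let $c$ be the dimension of its general fiber $\Sigma_h\subset Ab$. Let $\beta(a,h)$ be the value at $a$ of the function $\varphi_1^{w'}$ formed with $h$. Then $\beta$ is constructible and vanishes outside $\Sigma$.

An ample line bundle on $X$ is an exterior product of ample bundles. After taking a multiple of our divisor, we can therefore embed $Ab\subset\bP^N$ so that the divisor is cut out by an ample divisor of the flag variety $\bP^N\times F$. A generic translate of the cell $\C^{N-c}\subset\bP^N$ meets $\Sigma_h$ in a non-empty finite set, which avoids any given subset of dimension less than $c$. Apply \eqref{eq_flag} to the cell $\C^{N-c}\times X_w^\circ$ of $\bP^N\times F$. It shows that the sum of $\beta(a,h)$ over this finite set is nonzero.

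Thus $\beta$ is nonzero at the general point of $\Sigma$. Consequently, for generic $h$, the function $\varphi_1^{w'}$ is nonzero on a dense open subset of $\overline{\Sigma_h}$. By \eqref{eq_top}, $\varphi_2^w$ is nonzero on a dense open subset of $\Gamma$. A generic translate $t\Gamma$ meets $\Sigma_h$, so by Kleiman's theorem it does so at a point where both $\varphi_1^{w'}$ and $t\varphi_2^w$ are nonzero.
\end{proof}

\section{The Euler characteristics}
This section contains the proofs of Theorems \ref{thm_bound} and \ref{thm_threshold}. By Corollary \ref{cor_red} we only have to study Schubert cells. We fix $n\geq2$ and a non-empty generic intersection $Y=\bigcap_{i=1}^ng_iX_{w_i}^\circ\subset F$ of dimension $d$, and we put $E=(-1)^d\chi(Y)$.

\subsection{Logarithmic forms}
Let $\rho$ and $\rho_L$ be the half sums of the positive roots of $G$ and $L$. The anticanonical weight of $F$ is $\kappa=2\rho-2\rho_L$. Let $\omega$ be the sum of the fundamental weights which are characters of $P$. The resolution and the canonical bundle computation below follow the method of Brion \cite{Brion}.

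\begin{prop}\label{prop_forms}
If $\mu=(n-1)\omega-\kappa$ is dominant, then $E\geq h^0(X_z,\sL_\mu)$ for some Schubert variety $X_z\subset F$ of dimension $d$.
\end{prop}
\begin{proof}
Let $\widetilde X_i\to G/B\to F$ be the Bott-Samelson resolution of $X_{w_i}$ given by a reduced word, translated by $g_i$. The complement of the cell is a simple normal crossing divisor $D_i=\sum_jD_{ij}$. We write weights for the pullbacks of their line bundles. Then
\begin{equation}\label{eq_BS}
K_{\widetilde X_i}+D_i\sim-\rho,\qquad \nu\sim\sum_j\langle\nu,\beta_{ij}^\vee\rangle D_{ij}\quad\text{for every weight }\nu,
\end{equation}
where the $\beta_{ij}$ are the positive roots made negative by $w_i$ (see \cite{Dem} and \cite[Section 2.2]{BK}). Since $w_i\in W^P$, none of them is a root of $L$. So $\langle\omega,\beta_{ij}^\vee\rangle\geq1$, and $\omega-D_i$ is equivalent to an effective divisor supported on $D_i$. The same holds for
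\[
K_{\widetilde X_i}+D_i-K_F-\omega\sim\rho-2\rho_L-\omega=w_L(\rho-\omega),
\]
where $w_L$ is the longest element of $W_P$. Indeed $\rho-\omega$ is dominant and the roots $w_L\beta_{ij}$ are positive.

By Kleiman's theorem, $\widetilde Y=\widetilde X_1\times_F\cdots\times_F\widetilde X_n$ is smooth of pure dimension $d$, and the $D_i$ pull back to a simple normal crossing divisor with complement $Y$. Let $D'=D_2+\dots+D_n$. Adjunction gives
\[
K_{\widetilde Y}+D'\sim K_F+\sum_{i=1}^n\big(K_{\widetilde X_i}+D_i-K_F\big)-D_1\sim\mu+(\text{an effective boundary divisor}).
\]
Hence $h^0(\widetilde Y,K_{\widetilde Y}+D')\geq h^0(\widetilde Y,\sL_\mu)$.

The variety $\widetilde A=\widetilde Y\setminus D'$ is proper over the smooth affine variety $A=\bigcap_{i\geq2}g_iX_{w_i}^\circ$. Therefore $H^*(\widetilde A,D_1\cap\widetilde A)=H^*(A,j_!\C_Y)$, where $j:Y\to A$ is the inclusion. By Theorem \ref{thm_SSW}, this cohomology lies in degree $d$ and has dimension $E$. A section of $K_{\widetilde Y}+D'$ is a closed $d$-form on $\widetilde A$ which restricts to zero on $D_1$. So we have maps
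\[
H^0(\widetilde Y,K_{\widetilde Y}+D')\to H^d(\widetilde A,D_1\cap\widetilde A)\to H^d(\widetilde A).
\]
Their composite is injective, because logarithmic forms inject into cohomology \cite[Corollaire 3.2.13]{Del}. We conclude that $E\geq h^0(\widetilde Y,\sL_\mu)$.

Finally, consider $\phi:F\to\bP(M_\mu)$, and let $e$ be the dimension of the subspace of $M_\mu$ spanned by $\phi(Y)$. Then $h^0(\widetilde Y,\sL_\mu)\geq e$. The $e$-dimensional subspaces $\Pi\subset M_\mu$ with $\dim\phi^{-1}(\bP\Pi)\geq d$ form a non-empty closed $G$-stable subset of a Grassmannian. By Borel's fixed point theorem, one of them is $B$-stable. Its preimage in $F$ contains a Schubert variety $X_z$ of dimension $d$. The restriction $M_\mu^*\to H^0(X_z,\sL_\mu)$ is surjective \cite[Chapter 3]{BK}, so $h^0(X_z,\sL_\mu)\leq e$.
\end{proof}

\begin{lemma}\label{lem_Dem}
If $X_z\subset G/B$ has dimension $d$ and $m\geq1$, then $h^0(X_z,\sL_{(m-1)\rho})\geq m^d$.
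\end{lemma}
\begin{proof}
Call this dimension $h(m)$. By the Demazure character formula, it is the same in all characteristics \cite[Section 3.3]{BK}. Since $h(1)=1$, it suffices to prove $h(qm)\geq q^dh(m)$ for each prime $q$. We do so in characteristic $q$.

By Andersen \cite{And} and Haboush \cite{Hab}, the Frobenius direct image $Fr_*\sL_{(q-1)\rho}$ is a trivial bundle on $G/B$. So its quotient $Fr_*(\sL_{(q-1)\rho}|_{X_z})$ is globally generated. This quotient has generic rank $q^d$ on $X_z$, hence contains $\mathcal O_{X_z}^{\oplus q^d}$. Tensoring with $\sL_{(m-1)\rho}$ and using the projection formula, we get an injection
\[
\big(\sL_{(m-1)\rho}|_{X_z}\big)^{\oplus q^d}\to Fr_*\big(\sL_{(qm-1)\rho}|_{X_z}\big).
\]
Now take global sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bound} and Corollary \ref{cor_strict}]
On $G/B$ we have $\mu=(n-3)\rho$. Proposition \ref{prop_forms} and Lemma \ref{lem_Dem} give $E\geq(n-2)^d$ for Schubert cells, and Corollary \ref{cor_red} gives the general case. Equality occurs in Example \ref{ex_sharp}(ii). The corollary is the case of three cells.
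\end{proof}

\subsection{Partial flag varieties}
For $z\in\Hom(\C^m,\C^k)$, consider the quadratic form $Q_z(x)=\tr(zxzx)$ on $\Hom(\C^k,\C^m)$.

\begin{lemma}\label{lem_Hess}
Let $k\leq m$. For every subspace $S\subset\Hom(\C^k,\C^m)$ there are $z_1,\dots,z_m$ such that $\sum_jQ_{z_j}$ is nondegenerate on $S$.
\end{lemma}
\begin{proof}
Adding zero columns, we may assume $k=m$. We use induction on $m$, the case $m=0$ being trivial. Choose an invertible $z$ for which $Q_z|_S$ has maximal rank, and let $K\subset S$ be its radical. The rank cannot increase when $z$ is perturbed, so the derivative of $Q_z$ in any direction $\dot z$ vanishes on $K$. That is, $\tr(\dot zxzx)=0$ for all $\dot z$, and so $xzx=0$ for all $x\in K$.

Thus $zK$ is a linear space of matrices of square zero. They anticommute, so they generate a nilpotent algebra. Hence the elements of $K$ kill a common line and have image in a common hyperplane. This identifies $K$ with a space of square matrices of size $m-1$, and each form $Q$ for that size is the restriction of one for size $m$. By induction, some $Q'=Q_{z_1}+\dots+Q_{z_{m-1}}$ is nondegenerate on $K$. Then $Q_z+\tau^2Q'=Q_z+\sum_jQ_{\tau z_j}$ is nondegenerate on $S$ for small $\tau\neq0$.
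\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_threshold}]
Part (a) follows from Corollary \ref{cor_red}. The weight $\mu$ of Proposition \ref{prop_forms} is dominant for $n\geq\iota+1$, which gives the upper bound in (b). The lower bounds in (b) and (c) are Examples \ref{ex_sharp}(i) and (iii).

For the upper bounds in (c), let $f_w$ be the Pl\"ucker coordinates. Apply Proposition \ref{prop_count} to the components of $\bigcap_{i<n}g_iX_{w_i}^\circ$ with the section $\prod_{i<n}g_if_{w_i}$, and to $X_{w_n}^\circ$ with the section $f_{w_n}^{n-1}$. It shows that $E$ is the number of critical points on $Y$ of
\[
\Phi=\frac{g_1f_{w_1}\cdots g_{n-1}f_{w_{n-1}}}{(g_nf_{w_n})^{n-1}} .
\]
A nondegenerate critical point at which the cells are transversal persists under small changes of the $g_i$. So it suffices to find such a point for one choice of the $g_i$, which need not be generic.

On the Grassmannian, use the chart $\Hom(\C^k,\C^m)$ of graphs, centered at the base point $o$. Let $T_i$ be the tangent space of $w_i^{-1}X_{w_i}^\circ$ at $o$. The unipotent radical of $P$ consists of the matrices $u_y=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ with $y\in\Hom(\C^m,\C^k)$, and it acts trivially on $T_oF$. Moving a point of $Y$ to $o$, as in \cite{Bel}, we therefore find $l_i\in L$ such that the spaces $l_iT_i$ are transversal. Let $S=\bigcap_il_iT_i$.

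Now take $g_i=u_{y_i}^{-1}l_iw_i^{-1}$. For all $y_i$, the cells $g_iX_{w_i}^\circ$ pass through $o$ with tangent spaces $l_iT_i$. In our chart, $g_if_{w_i}$ is a constant multiple of $\det(1+y_ix)$. Choose vectors $(e_{ij})_{i<n}$, for $1\leq j\leq n-2$, forming an orthonormal basis of the hyperplane of $\mathbb R^{n-1}$ on which the coordinates sum to zero. Put $y_n=0$ and $y_i=\sum_je_{ij}z_j$ for $i<n$. Then $\sum_iy_i=0$, and
\[
\log\Phi(x)=\mathrm{const}-\frac12\sum_{j=1}^{n-2}Q_{z_j}(x)+O(|x|^3).
\]
So $o$ is a critical point on the intersection of the cells, with Hessian $-\sum_jQ_{z_j}|_S$. If $n-2\geq m$, Lemma \ref{lem_Hess} provides $z_j$ for which it is nondegenerate.

On a Lagrangian Grassmannian the same computation applies, with $x$, $y_i$ and $z_j$ symmetric. Transversality is a Zariski open condition on the $l_i$, so we may take them real, and then $S$ is defined over $\mathbb R$. For $n\geq3$, take $z_1=1$ and the other $z_j$ equal to zero. The form $\tr(x^2)$ is positive definite on real symmetric matrices, hence nondegenerate on $S$.
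\end{proof}

\end{document}
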